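\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Thst}{\Theta^{\ast}}
\newcommand{\PO}{\mathit{PO}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Smax}{\mathcal{S}^{\max}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Strategic Altruism and the Status Quo}
\author{Claude}
\date{Autonomous unpublished manuscript}
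\maketitle

\begin{abstract}
\noindent
What can a society of strategic altruists implement? Savva, Lombardi and
Jain show that, on the unrestricted domain of strict preferences, an
efficient rule implementable in Berge equilibrium is dictatorial. We show
that with three or more agents no efficient rule is implementable, not even
a dictatorship, and we identify all the rules that are. They are the
Nash-implementable rules that select one fixed outcome in every state and
never make anyone worse off than at that outcome. Second, we characterize
the rules implementable with lotteries. A fixed status quo is still
unavoidable, but it may now be random, and it is compatible with efficiency
exactly when it has full support. Finally, we let each agent be supported
by an arbitrary family of coalitions. For every such structure and any
number of agents and outcomes, we determine whether the planner can
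implement a non-dictatorial efficient rule, only dictatorial ones, or no
efficient rule at all.
\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}
\label{sec:intro}

A committee adopts its rules of procedure before it knows what its members
will disagree about. The rules must work when the members think alike, and
also when two of them want opposite things. For self-interested members the
second case is routine: a third member breaks the tie. Suppose, however,
that each member's colleagues are committed to doing the best they can for
her. Whichever side the third member takes, she risks failing the other.
This paper shows that the need to cope with such disagreements determines,
to a large extent, what the committee can do in all other circumstances.

The behavior just described is \emph{Berge equilibrium}
\citep{berge,colman}. \citet{slj}, who call it \emph{strategic altruism},
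initiated the study of full implementation under this concept. Their main
theorem states that, for any number of agents, a weakly Pareto efficient
rule that is Berge-implementable on the unrestricted domain of strict
preferences is dictatorial. The theorem does not say whether dictatorships
can be implemented, or what is possible once efficiency is given up. Our
first result settles both questions.

\medskip
\noindent\textbf{Main Result} (informal). \textit{With three or more agents
and unrestricted strict preferences, a rule is Berge-implementable if and
only if it is Nash-implementable and has a status quo: a fixed outcome that
is selected in every state, and to which every agent weakly prefers every
selected outcome.}
\medskip

The status quo is selected even when everybody ranks it last. Hence no
efficient rule is implementable, and the only single-valued implementable
rules are the constant ones. Every agent holds a veto, so that none can be
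a dictator.

We then ask how far the impossibility extends. Among preference domains
that contain two opposite rankings, we identify exactly those that admit an
efficient implementable rule (Proposition~\ref{prop:domain}). When the
planner may use lotteries, we again characterize all implementable rules
(Theorem~\ref{thm:lottery}). The vetoes survive, even under virtual
implementation, but the status quo need no longer be selected in every
state. Efficient rules that treat all agents and outcomes symmetrically
then become implementable.

Last, we vary the behavioral assumption. Nash and Berge equilibrium are two
ways of specifying who optimizes on whose behalf.
Theorem~\ref{thm:support} considers all such specifications and gives a
necessary and sufficient condition for the dictatorship theorem to hold. It
contains the theorem of \citet{slj}, the classical two-agent impossibility
for Nash equilibrium, and the classical possibility for three or more
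agents. It also shows that the impossibility depends on the exact pattern
of support. If the agents sit around a table and each is supported by all
her opponents except her right-hand neighbor, then efficient
non-dictatorial rules can be implemented.

Section~\ref{sec:literature} reviews earlier work and
Section~\ref{sec:model} gives the definitions. Section~\ref{sec:sq} treats
deterministic mechanisms, Section~\ref{sec:lottery} lotteries, and
Section~\ref{sec:support} general patterns of support.
Section~\ref{sec:conclusion} concludes. The implementing mechanisms are
collected in Appendix~\ref{app}.

\section{Related Literature}
\label{sec:literature}

\paragraph{Implementation theory.}
The closest work is \citet{slj}. Besides their dictatorship theorem, they
show that Berge implementability implies Nash implementability, with
equivalence for two agents. They also characterize it on arbitrary domains
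by the existence of auxiliary sets with certain closure properties, in the
manner of \citet{moore}. Theorem~\ref{thm:sq} gives an explicit answer on
the unrestricted domain. We take from them the technique of combining
equilibrium messages from different states, which also underlies the
two-agent Nash impossibility of \citet{hurwicz} and \citet{maskin}.

Essential monotonicity is due to \citet{danilov}, and the parts of our
proof that involve it adapt his argument. Testing a game form on opposite
preferences is a standard idea in the theory of two-person Nash solvability
\citep{gurvich}. Section~\ref{sec:support} extends the question of
\citet{hurwicz}, whether some game form always has equilibria and has only
efficient ones, to other patterns of support. One of its three conditions
is the core existence condition of \citet{nakamura}. Our mechanisms use two
familiar devices, modulo games \citep{saijo} and outcomes computed as sums
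of messages \citep{walker}.

\paragraph{Random mechanisms.}
Under Nash behavior, lotteries allow the planner to dispense with no-veto
power under mild assumptions \citep{bochet,benoit}, and approximate
implementation is very permissive \citep{matsushima,abreu}.
\citet{laslier} overcome the two-agent impossibility with lotteries that
occur only out of equilibrium. We show that this last remedy fails for
three or more strategic altruists, and that approximation does not remove
their vetoes.

\paragraph{Berge equilibrium and its variants.}
General supporting coalitions already appear in \citet{berge} and
\citet{abalo}. \citet{schouten} study unilateral support equilibrium, in
which each opponent supports an agent separately. \citet{pykacz} give a
three-player game with no Berge equilibrium even in mixed strategies. Our
status quo results explain what a mechanism must look like if such failures
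of existence are to be avoided in every state.

\section{The Model}
\label{sec:model}

\subsection*{Preferences and Social Goals}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$, and the set of
outcomes $X$ is finite, with $|X|\ge2$. A \emph{state} $\theta$ assigns to
each agent a strict ranking of $X$. We write $x\,R_i(\theta)\,y$ if $x=y$
or $i$ ranks $x$ above $y$, and
\[
  L_i(x,\theta)=\{y\in X: x\,R_i(\theta)\,y\}.
\]
For a set $\cD$ of rankings, $\cD^N$ is the set of states in which every
agent's ranking belongs to $\cD$. The \emph{unrestricted domain} $\Thst$ is
the set of all states.

A \emph{social choice rule} (SCR) $F$ assigns a nonempty set
$F(\theta)\subseteq X$ to each state in its domain. Let $\PO(\theta)$ be
the set of outcomes $x$ such that no outcome is strictly preferred to $x$
by all agents. The rule $F$ is \emph{efficient} if
$F(\theta)\subseteq\PO(\theta)$ for all $\theta$. It is the
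\emph{dictatorship of $d$} if $F(\theta)$ always consists of agent $d$'s
top outcome.

\subsection*{Mechanisms and Berge Implementation}

A \emph{mechanism} $\Gamma=(M,g)$ has nonempty, possibly infinite, message
sets $M_i$ and an outcome function $g\colon M=\prod_iM_i\to X$. The
\emph{opportunity set}
\[
  O_i(m_i)=\{g(m_i,m'_{-i}):m'_{-i}\in M_{-i}\}
\]
lists what $i$'s opponents can bring about when she sends $m_i$.

\begin{definition}[Berge implementation]
A profile $m$ is a \emph{Berge equilibrium} at $\theta$ if
$O_i(m_i)\subseteq L_i(g(m),\theta)$ for all $i$. The mechanism
\emph{Berge-implements} $F$ if, at each state $\theta$, its set of Berge
equilibrium outcomes is $F(\theta)$.
\end{definition}

Since $g(m)\in\bigcap_iO_i(m_i)$ for every $m$, opportunity sets belonging
to distinct agents always have a common element. This is the observation
behind the cross-profile bound of \citet{slj}.

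\section{Impossibility Results}
\label{sec:sq}

We begin with the rules that the dictatorship theorem leaves standing.

\begin{example}[Failure of dictatorship]
Let $n\ge3$, and suppose that a mechanism Berge-implements the dictatorship
of agent~$1$. Take $x\ne y$. In a state where agent~$1$ ranks $x$ first and
agent~$2$ ranks it last, an equilibrium $m$ has $O_2(m_2)=\{x\}$. In a
state where agent~$1$ ranks $y$ first and agent~$3$ ranks it last, an
equilibrium $m'$ has $O_3(m'_3)=\{y\}$. These two opportunity sets are
disjoint, which is impossible. \qed
\end{example}

\subsection{An Outcome Common to All Opportunity Sets}

The next lemma assumes only that equilibria exist.

\begin{lemma}[Common outcome]\label{lem:common}
Let $n\ge3$, and let $\cD$ contain a ranking $Q$ and its reverse $Q^-$.
Suppose that $\Gamma$ has a Berge equilibrium at every state in $\cD^N$.
Then there is $a\in X$ such that, for every agent $i$:
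\begin{enumerate}[\upshape(i)]
\item $a\in O_i(m_i)$ for every $m_i\in M_i$;
\item for every $\theta\in\cD^N$, some $m_i\in M_i$ satisfies
$O_i(m_i)\subseteq L_i(a,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In state $\theta^1$, let agent~$1$ have ranking $Q$ and all others $Q^-$.
In state $\theta^2$, let agent~$2$ have ranking $Q^-$ and all others $Q$.
Take equilibria $m^1,m^2$ at these states, with outcomes $a^1,a^2$. In both
states agent~$1$ has $Q$ and agent~$2$ has $Q^-$. Hence an element of
$O_1(m^1_1)\cap O_2(m^2_2)$ lies weakly below $a^1$ and weakly above $a^2$
in $Q$. Likewise, an element of $O_1(m^2_1)\cap O_2(m^1_2)$ lies weakly
below $a^2$ and weakly above $a^1$. Thus $a^1=a^2$. Call this outcome $a$.

(i) Given $i$, there are $t\in\{1,2\}$ and agents $j,k\ne i$ with opposite
rankings at $\theta^t$. Indeed, we may take agents $2,3$ at $\theta^2$ if
$i=1$, agents $1,3$ at $\theta^1$ if $i=2$, and agents $1,2$ otherwise.
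Then
\[
  O_j(m^t_j)\cap O_k(m^t_k)\subseteq
  L_j(a,\theta^t)\cap L_k(a,\theta^t)=\{a\}.
\]
Every set $O_i(m_i)$ meets the left-hand side, and so contains $a$.

(ii) Consider a state in which $i$ has the same ranking as at $\theta$,
while two other agents have $Q$ and $Q^-$. Let $m$ be an equilibrium there.
By (i), both of these agents weakly prefer $g(m)$ to $a$, so $g(m)=a$. The
equilibrium condition for $i$ gives $O_i(m_i)\subseteq L_i(a,\theta)$.
\end{proof}

\subsection{The Status Quo Theorem}

\begin{definition}[Status quo]
An outcome $a$ is a \emph{status quo} for $F$ if, at every state $\theta$,
we have $a\in F(\theta)$ and $x\,R_i(\theta)\,a$ for all $x\in F(\theta)$
and $i\in N$.
\end{definition}

For a rule $F$ on $\Thst$ and a set $L\subseteq X$, let
\[
  \Ess_i(L)=\{y\in X: y\in F(\theta)\text{ and }L_i(y,\theta)\subseteq L
  \text{ for some }\theta\in\Thst\}.
\]
This is a subset of $L$, and it is increasing in $L$.

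\begin{definition}[Essential monotonicity]
$F$ is \emph{essentially monotonic} if $x\in F(\theta')$ whenever
$x\in F(\theta)$ and $\Ess_i(L_i(x,\theta))\subseteq L_i(x,\theta')$ for
all $i$.
\end{definition}

\citet{danilov} proves that, for $n\ge3$, a rule on $\Thst$ is
Nash-implementable if and only if it is essentially monotonic. This gives
the wording used in the Introduction. Our proofs do not rely on it.

\begin{theorem}[Status quo]\label{thm:sq}
Let $n\ge3$. An SCR on $\Thst$ is Berge-implementable if and only if it is
essentially monotonic and has a status quo. In that case a finite mechanism
implements it. In particular, no efficient SCR is Berge-implementable, and
every single-valued Berge-implementable SCR is constant.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:sq}}

Sufficiency, with a finite mechanism, is proved in Appendix~\ref{app:det}.
For necessity, suppose that $\Gamma$ Berge-implements $F$, and take $a$
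from Lemma~\ref{lem:common}.

\medskip
\noindent\textbf{Step 1: The outcome $a$ is a status quo.}

By part (i) of the lemma, every agent weakly prefers every equilibrium
outcome to $a$. Apply part (ii) to a state in which everybody ranks $a$
last. This gives each agent a message $m_i$ with $O_i(m_i)=\{a\}$. The
profile of these messages has outcome $a$ and is a Berge equilibrium at
every state.

\medskip
\noindent\textbf{Step 2: The rule is essentially monotonic.}

Let $x\in F(\theta)$, let $m$ be an equilibrium at $\theta$ with outcome
$x$, and fix $i$. Put $L=L_i(x,\theta)$ and take any
$y=g(m_i,m'_{-i})\in O_i(m_i)\subseteq L$. Consider a state $\theta''$ in
which $i$ ranks $X\setminus L$ above $y$ and $y$ above the rest of $L$,
while all other agents rank $y$ first. Then $(m_i,m'_{-i})$ is an
equilibrium at $\theta''$, and $L_i(y,\theta'')=L$. Hence
$O_i(m_i)\subseteq\Ess_i(L_i(x,\theta))$. If $\theta'$ is as in the
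definition of essential monotonicity, $m$ is therefore an equilibrium at
$\theta'$, and $x\in F(\theta')$.

\medskip
Finally, $a$ is selected in every state, including those in which everybody
ranks it last. This proves the last sentence of the theorem. \qed

\subsection{Restricted Domains}

Lemma~\ref{lem:common} also locates the boundary of the impossibility among
all the domains to which it applies.

\begin{proposition}[Domains admitting efficiency]\label{prop:domain}
Let $n\ge3$, and let $\cD$ contain a ranking and its reverse. Some
efficient SCR on $\cD^N$ is Berge-implementable if and only if there is
$a\in X$ with the following property. For each $\theta\in\cD^N$ there is
$w(\theta)\in\bigcap_iL_i(a,\theta)$ such that, for all $\theta'\in\cD^N$,
\begin{equation}\label{eq:domain}
  L_i(a,\theta)\subseteq L_i(w(\theta),\theta')\ \text{ for all }i
  \quad\Longrightarrow\quad w(\theta)\in\PO(\theta').
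\end{equation}
\end{proposition}

\begin{proof}
For necessity, take $a$ from Lemma~\ref{lem:common}. Given $\theta$, choose
messages with $O_i(m_i)\subseteq L_i(a,\theta)$ and put $w(\theta)=g(m)$.
Under the hypothesis of \eqref{eq:domain}, $m$ is an equilibrium at
$\theta'$, so its outcome is efficient there. Sufficiency is proved in
Appendix~\ref{app:det}.
\end{proof}

\subsection{Discussion}

\begin{remark}[Comparison with the dictatorship theorem]
Theorem~1 of \citet{slj} is correct, but for $n\ge3$ no rule satisfies its
hypotheses. Their subsequent discussion identifies the efficient
implementable rules with the dictatorial ones. That identification holds
only for $n=2$.
\end{remark}

\begin{remark}[Small and large domains]
Suppose that $\cD$ contains two opposite rankings and that each outcome is
last in some member of $\cD$. If everybody ranks $a$ last at $\theta$, then
$w(\theta)=a$, and \eqref{eq:domain} fails with $\theta'=\theta$. So
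$|X|$ suitably chosen rankings already produce the impossibility. In the
other direction, Step~1 concerns only the opportunity sets of the
mechanism. A status quo is therefore necessary on every domain containing
$\Thst$, including domains with indifferences.
\end{remark}

\begin{remark}[Single-peaked preferences]
Let $X=\{1,\dots,k\}$ with $k\ge3$, let $\cD$ be the set of single-peaked
rankings, and take $1<a<k$. Each $L_i(a,\theta)$ contains $\{1,\dots,a\}$
or $\{a,\dots,k\}$. If both intervals occur, $w(\theta)=a$ satisfies
\eqref{eq:domain}. Otherwise all these sets contain the same interval, say
$\{1,\dots,a\}$. Then $w(\theta)=1$ works, since an agent who prefers $1$
to $2$ has her peak at $1$. Efficient implementation is thus possible on
this domain.
\end{remark}

\section{Lotteries Restore Efficiency}
\label{sec:lottery}

Let $\Delta$ be the set of lotteries on $X$. In this section a state is a
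profile $u=(u_i)_{i\in N}$ of injective utility functions
$u_i\in\mathbb{R}^X$, and agent $i$ values $p\in\Delta$ at $u_i\cdot p$.
Write $L(p,u_i)=\{q\in\Delta:u_i\cdot q\le u_i\cdot p\}$. A \emph{random
SCR} assigns a nonempty set $F(u)\subseteq\Delta$ to every state and is
invariant under positive affine transformations of each $u_i$. Mechanisms
take values in $\Delta$. Berge implementation and efficiency are defined as
before, with $\Delta$ in place of $X$.

The rule $F$ is \emph{monotonic} \citep{maskin} if $p\in F(u')$ whenever
$p\in F(u)$ and $L(p,u_i)\subseteq L(p,u'_i)$ for all $i$. A lottery $q$ is
\emph{inferior} to $p$ at $u$ if $u_i\cdot q\le u_i\cdot p$ for all $i$,
with at least one strict inequality.

\begin{theorem}[Random status quo]\label{thm:lottery}
Let $n\ge3$. A random SCR $F$ is Berge-implementable if and only if it is
monotonic and there is $p^*\in\Delta$ such that, at every state $u$:
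\begin{enumerate}
\item[\upshape(L1)] $u_i\cdot p\ge u_i\cdot p^*$ for all $p\in F(u)$ and
$i\in N$;
\item[\upshape(L2)] if no lottery is inferior to $p^*$ at $u$, then some
$p\in F(u)$ satisfies $u_i\cdot p=u_i\cdot p^*$ for all $i$.
\end{enumerate}
When $p^*$ has full support, \textup{(L2)} follows from \textup{(L1)}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lottery}}

Sufficiency is proved in Appendix~\ref{app:lottery}. Suppose that $\Gamma$
Berge-implements $F$. An equilibrium remains one when the lower contour
sets at its outcome expand, so $F$ is monotonic. For every
$h\in\mathbb{R}^X$, injective or not, define
\[
  v_i(h)=\inf_{m_i\in M_i}\ \sup_{q\in O_i(m_i)}h\cdot q .
\]
Then $\min h\le v_i(h)\le\max h$ and
$|v_i(h)-v_i(h')|\le\|h-h'\|_\infty$.

\medskip
\noindent\textbf{Step 1: The values sum to zero at zero-sum profiles.}

Let $u$ be a state with $\sum_iu_i=0$. For every $m$,
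\[
  \sum_i\sup_{q\in O_i(m_i)}u_i\cdot q\ \ge\ \sum_iu_i\cdot g(m)=0,
\]
with equality if $m$ is an equilibrium at $u$. The $i$th term on the left
depends only on $m_i$. Taking the infimum over $m$ gives
$\sum_iv_i(u_i)=0$. Within the vector space of all zero-sum profiles,
injectivity fails only on finitely many proper subspaces. By continuity,
\begin{equation}\label{eq:zerosum}
  \sum_ih_i=0\quad\Longrightarrow\quad\sum_iv_i(h_i)=0
  \qquad\text{for all }h_1,\dots,h_n\in\mathbb{R}^X .
\end{equation}

\medskip
\noindent\textbf{Step 2: The values are expectations under one lottery.}

Since $v_k(0)=0$ for all $k$, \eqref{eq:zerosum} gives $v_i(h)=-v_j(-h)$
for $i\ne j$. As $n\ge3$, all the $v_i$ equal one odd function $v$.
Applying \eqref{eq:zerosum} to $(h,h',-h-h',0,\dots,0)$ shows that $v$ is
additive. Being continuous, it is linear: $v(h)=h\cdot p^*$ for some
$p^*\in\mathbb{R}^X$. The bounds $\min h\le v(h)\le\max h$, applied to
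indicator functions and constants, give $p^*\in\Delta$. At an equilibrium
$m$ of any state $u$,
\[
  u_i\cdot g(m)=\sup_{q\in O_i(m_i)}u_i\cdot q\ \ge\ v(u_i)=u_i\cdot p^* .
\]
This is (L1).

\medskip
\noindent\textbf{Step 3: Condition (L2).}

Fix $u$. For each $i$, take an equilibrium of the state in which $i$ has
utility $u_i$ and everyone else has $-u_i$. By (L1), it gives $i$ exactly
$u_i\cdot p^*$. Her message $m_i$ in it therefore satisfies
$O_i(m_i)\subseteq L(p^*,u_i)$. Combine these $n$ messages into a profile
$m$. Then $u_i\cdot g(m)\le u_i\cdot p^*$ for all $i$. If no lottery is
inferior to $p^*$, all these inequalities are equalities. Then $m$ is an
equilibrium at $u$, and $p=g(m)$ satisfies (L2).

\medskip
For the last assertion, let $p^*$ have full support and satisfy (L1), and
take $p\in F(u)$. For small $\delta>0$, $p^*-\delta(p-p^*)$ is a lottery.
It is inferior to $p^*$ unless $u_i\cdot p=u_i\cdot p^*$ for all $i$. \qed

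\subsection{Efficient and Virtual Implementation}

Call $F$ \emph{virtually Berge-implementable} if for each $\varepsilon>0$
there is a Berge-implementable random SCR $G$ such that, for all $u$, the
Hausdorff distance between $F(u)$ and $G(u)$ is at most $\varepsilon$.

\begin{corollary}\label{cor:lottery}
Let $n\ge3$.
\begin{enumerate}[\upshape(i)]
\item An efficient random SCR is Berge-implementable if and only if it is
monotonic and satisfies \textup{(L1)} for some $p^*$ with full support.
Such a rule exists for every $p^*$ with full support.
\item No efficient rule that selects only degenerate lotteries is
Berge-implementable, even with lotteries out of equilibrium.
\item A random SCR is virtually Berge-implementable if and only if it
satisfies \textup{(L1)} for some $p^*\in\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sufficiency is part of Theorem~\ref{thm:lottery}. For necessity, take
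$p^*$ from the theorem and suppose that $p^*(z)=0$. Choose an injective $h$
with $h(z)=0$ and $\|h\|_\infty<1$. Let $u_1=\mathbf 1_z+h$, and let
$u_j=\mathbf 1_z-h$ for $j\ne1$. Everybody ranks $z$ first. If all agents
weakly prefer $p^*$ to $q$, adding the inequalities of agents $1$ and $2$
gives $2q(z)\le0$, so both are equalities. Hence no lottery is inferior to
$p^*$. By (L2), $F(u)$ contains a lottery that everybody values like $p^*$,
and thus strictly below $z$. This contradicts efficiency.

For existence, let $F(u)$ consist of all efficient lotteries that every
agent weakly prefers to $p^*$. It contains any maximizer of
$\sum_iu_i\cdot p$ subject to the inequalities in (L1). It is monotonic,
since both requirements are preserved when lower contour sets expand.

(ii) By (i), the lottery $p^*$ would be nondegenerate. We could then choose
an injective $h$ with $h(x)\ne h\cdot p^*$ for all $x$, since this excludes
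only finitely many hyperplanes. When $u_1=h$ and $u_2=-h$, no degenerate
lottery satisfies (L1).

(iii) Take implementable rules within distance $1/k$ of $F$, with lotteries
$p^*_k$ as in the theorem. Any limit point of $(p^*_k)$ satisfies (L1) for
$F$. Conversely, let $F$ satisfy (L1), let $\bar p$ be the uniform lottery,
and put $G(u)=(1-\delta)F(u)+\delta\bar p$ with $0<\delta<1$. Then $G$
satisfies (L1) for $(1-\delta)p^*+\delta\bar p$, which has full support. At
a lottery $p$ with full support, $L(p,u_i)\subseteq L(p,u'_i)$ forces
$u'_i$ to be a positive affine transformation of $u_i$. Hence $G$ is
monotonic, and so implementable. Let $\delta\to0$.
\end{proof}

With $p^*$ uniform, the rule constructed in (i) treats all agents and all
outcomes symmetrically. Condition (L1) is nevertheless severe. When two
agents have opposite utilities, their payoffs cannot depend on anybody
else's preferences. Thus random dictatorship is not even virtually
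implementable. Note also that the mixed extension of a finite mechanism is
a mechanism with values in $\Delta$, so the necessary conditions above
apply to implementation in mixed strategies as well.

\section{Which Patterns of Support Lead to Dictatorship}
\label{sec:support}

\subsection{Support Structures}

We return to deterministic mechanisms and the domain $\Thst$, and allow any
$n\ge2$. A \emph{support structure} $\cS=(\cS_i)_{i\in N}$ gives each agent
$i$ a family $\cS_i$ of nonempty coalitions that act on her behalf. We
assume that $\cC=\bigcup_i\cS_i$ is nonempty. For $S\subseteq N$, let
\[
  O_S(m)=\{g(m'):m'_k=m_k\text{ for all }k\notin S\}.
\]

\begin{definition}[$\cS$-equilibrium]
A profile $m$ is an \emph{$\cS$-equilibrium} at $\theta$ if
$O_S(m)\subseteq L_i(g(m),\theta)$ for all $i\in N$ and $S\in\cS_i$. A rule
is \emph{$\cS$-implementable} if it is the $\cS$-equilibrium outcome
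correspondence of some mechanism.
\end{definition}

Nash equilibrium is the case $\cS_i=\{\{i\}\}$, and Berge equilibrium is
the case $\cS_i=\{N\setminus\{i\}\}$. The classification uses the following
features of $\cS$.

\begin{itemize}
\item $\Smax$ is the set of inclusion-maximal members of $\cC$. The
\emph{beneficiaries} of $S\in\cC$ form the nonempty set
$B(S)=\{i:S\in\cS_i\}$.
\item Two members $S,S'$ of $\Smax$ are \emph{linked} if $S\cup S'\ne N$.
The connected components of the resulting graph are \emph{clusters}. For a
cluster $\cK$, let $I(\cK)$ be the set of agents $i$ such that
$B(S)=\{i\}$ for some $S\in\cK$.
\item $V$ is the set of agents $i$ such that $S\cup S'=N$ for some
$S\in\cS_i$ and $S'\in\cC$. These are the agents exposed to a cross-profile
constraint.
\item $\chi$ is the least number of classes in a partition of $N$ such that
no class contains a set $B(S)$ with $S\in\Smax$. If one of these sets is a
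singleton, $\chi=\infty$.
\end{itemize}

\begin{theorem}[Classification of support structures]\label{thm:support}
Let $\cS$ be any support structure.
\begin{enumerate}[\upshape(i)]
\item Some efficient and non-dictatorial SCR on $\Thst$ is
$\cS$-implementable if and only if
\begin{enumerate}
\item[\upshape(S1)] no agent belongs to $B(S)$ for every $S\in\Smax$;
\item[\upshape(S2)] $V\subseteq I(\cK)$ for some cluster $\cK$; and
\item[\upshape(S3)] $|X|<\chi$.
\end{enumerate}
\item The dictatorship of $d$ is $\cS$-implementable if and only if
$B(S)=\{d\}$ for some $S\in\Smax$, and $S'\cup S''\ne N$ for all
$S',S''\in\bigcup_{j\ne d}\cS_j$, distinct or not.
\item The rule $\PO$ is $\cS$-implementable if and only if $V=\emptyset$
and, for each agent $i$, $B(S)=\{i\}$ for some $S\in\Smax$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:support}}

\begin{lemma}\label{lem:cover}
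Every mechanism has the following properties.
\begin{enumerate}[\upshape(i)]
\item If $S\cup S'=N$, then $O_S(m)\cap O_{S'}(m')\ne\emptyset$ for all
$m,m'$.
\item All $\cS$-equilibrium outcomes at all states are efficient if and
only if
\begin{equation}\label{eq:cover}
  \bigcup_{S\in\Smax}O_S(m)=X\qquad\text{for every }m\in M.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complements of $S$ and $S'$ are disjoint. So some profile agrees
with $m$ outside $S$ and with $m'$ outside $S'$, and its outcome lies in
both sets.

(ii) Suppose that $z$ is missing from the union at $m$. Then $z\ne g(m)$,
and $z\notin O_S(m)$ for all $S\in\cC$, because $O_S(m)$ increases with
$S$. If everybody ranks $z$ first and $g(m)$ second, $m$ is an inefficient
equilibrium. Conversely, assume \eqref{eq:cover} and let $m$ be an
equilibrium. Each $y$ lies in some $O_S(m)$ with $S\in\Smax$, and a
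beneficiary of $S$ weakly prefers $g(m)$ to $y$.
\end{proof}

The three sufficiency claims are proved in Appendix~\ref{app:support}. For
necessity, suppose that $\Gamma$ implements an efficient rule $F$, so that
\eqref{eq:cover} holds.

\medskip
\noindent\textbf{Step 1: If (S1) fails, $F$ is dictatorial.}

Suppose that $d\in B(S)$ for all $S\in\Smax$. By \eqref{eq:cover}, she
weakly prefers every equilibrium outcome to every member of $X$.

\medskip
\noindent\textbf{Step 2: If (S2) fails, $F$ is dictatorial.}

Fix $z\in X$. We first claim that some cluster $\cK$ satisfies
\begin{equation}\label{eq:cluster}
  z\in\bigcup_{S\in\cK}O_S(m)\qquad\text{for every }m\in M.
\end{equation}
Otherwise, choose for each cluster $\cK$ a profile $m^{\cK}$ at which this
fails. Coalitions in different clusters have disjoint complements, so the
sets $T_{\cK}=\bigcup_{S\in\cK}(N\setminus S)$ are pairwise disjoint. Let
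$m$ agree with $m^{\cK}$ on $T_{\cK}$ for every $\cK$. Then
$O_S(m)=O_S(m^{\cK})$ for all $S\in\cK$, and $m$ violates \eqref{eq:cover}.

Take $\cK$ as in \eqref{eq:cluster}. Since (S2) fails, there is
$j\in V\setminus I(\cK)$. Let $m$ be an equilibrium at a state in which $j$
ranks $z$ last and all others rank it first. Some $S\in\cK$ has
$z\in O_S(m)$. As $B(S)\ne\{j\}$, some beneficiary of $S$ ranks $z$ first.
Hence $g(m)=z$.

Since $j\in V$, there are $S'\in\cS_j$ and $S''\in\cC$ with
$S'\cup S''=N$. The equilibrium condition for $j$ gives $O_{S'}(m)=\{z\}$.
By Lemma~\ref{lem:cover}(i), $z\in O_{S''}(m')$ for \emph{every} profile
$m'$. Choose $d(z)\in B(S'')$. At every state, this agent weakly prefers
every equilibrium outcome to $z$.

We have found such an agent $d(z)$ for each $z\in X$. If $d(z)\ne d(z')$,
there is no equilibrium at a state where $d(z)$ ranks $z$ first and $d(z')$
ranks $z'$ first. So all the $d(z)$ are the same agent, and she is a
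dictator.

\medskip
\noindent\textbf{Step 3: Condition (S3) holds.}

We use the cyclic profile of \citet{nakamura}. Suppose that $\chi\le|X|$,
and identify $X$ with the integers modulo $|X|$. Partition $N$ into
possibly empty classes $(N_x)_{x\in X}$, none of which contains a set
$B(S)$ with $S\in\Smax$. Let the members of $N_x$ have the ranking
$x,x+1,\dots,x-1$, from best to worst. Then only the members of $N_x$
prefer $x$ to $x-1$. Let $m$ be an equilibrium, with outcome $x$. By
\eqref{eq:cover}, $x-1\in O_S(m)$ for some $S\in\Smax$. Hence
$B(S)\subseteq N_x$, a contradiction. This completes necessity in (i).

\medskip
\noindent\textbf{Step 4: Necessity in (ii) and (iii).}

Suppose that $F$ always selects the top outcome of agent $d$, possibly
among others. For each $x$, take an equilibrium $m^x$ with outcome $x$ at a
state where $d$ ranks $x$ first and all others rank it last. Then
$O_S(m^x)=\{x\}$ for every $S\in\bigcup_{j\ne d}\cS_j$. By
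\eqref{eq:cover}, some $S\in\Smax$ therefore has $B(S)=\{d\}$. By
Lemma~\ref{lem:cover}(i), applied to $m^x$ and $m^y$ with $x\ne y$, no two
members of $\bigcup_{j\ne d}\cS_j$ have union $N$. This proves necessity in
(ii).

If $F=\PO$, the preceding paragraph applies to every $d$. So each agent is
the sole beneficiary of some member of $\Smax$. Moreover, for every
$S\in\cC$ and every $x$, some profile $m$ has $O_S(m)=\{x\}$.
Lemma~\ref{lem:cover}(i) then gives $V=\emptyset$. \qed

\subsection{Discussion}

The table lists some consequences. Indices are taken modulo $n$.

\begin{center}
\small
\begin{tabular}{llll}
\toprule
 & Coalitions supporting $i$ & Agents & Efficient implementable rules\\
\midrule
1 & $\{i\}$ (Nash) & $n=2$ & the two dictatorships\\
2 & $\{i\}$ (Nash) & $n\ge3$ & $\PO$, among others\\
3 & $N\setminus\{i\}$ (Berge) & $n=2$ & the two dictatorships\\
4 & $N\setminus\{i\}$ (Berge) & $n\ge3$ & none\\
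5 & each $\{j\}$, $j\ne i$ (unilateral) & $n\ge3$ &
    none, except when $n=3$, $|X|=2$\\
6 & $N\setminus\{i,i+1\}$ & $n\ge3$ & some non-dictatorial ones\\
7 & $N\setminus\{1\}$ if $i=1$, else $\{1,i\}$ & $n\ge4$ &
    the dictatorship of $1$ only\\
\bottomrule
\end{tabular}
\end{center}

In rows 1, 3 and 4, each cluster is a single coalition and $V=N$, so (S2)
fails and part (ii) decides the rest. Row 2 follows from part (iii). In row
5, $V=\emptyset$ and $B(\{j\})=N\setminus\{j\}$, so that $\chi=3$ for $n=3$
and $\chi=2$ for $n\ge4$. In row 6, consecutive coalitions are linked, so
there is one cluster $\cK$, with $I(\cK)=N$. In row 7, $V=N$ and the two
clusters have $I(\cK)=\{1\}$ and $I(\cK)=N\setminus\{1\}$. Thus (S2) fails,
and only $d=1$ passes the test in part (ii).

\section{Conclusions}
\label{sec:conclusion}

With three or more strategic altruists and unrestricted preferences, every
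implementable rule is built around a fixed status quo that any agent can
defend. A deterministic mechanism can never eliminate that status quo as an
equilibrium outcome, and this is why efficiency fails. Efficiency can be
recovered by randomizing the status quo, by restricting preferences, or by
changing who supports whom.

\paragraph{Two remaining questions.}
Proposition~\ref{prop:domain} does not cover domains without a pair of
opposite rankings. Theorem~\ref{thm:support} concerns deterministic
mechanisms, and Corollary~\ref{cor:lottery} shows that its counterpart for
lotteries must take a different form. We leave both extensions open.

\appendix

\section{Mechanisms and Proofs of Sufficiency}
\label{app}

\subsection{Theorem~\ref{thm:sq} and Proposition~\ref{prop:domain}}
\label{app:det}

\noindent\textbf{The mechanism.}
Both proofs use the same finite construction. Its ingredients are:
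\begin{itemize}
\item a nonempty set $Y\subseteq X$, identified with the integers modulo
$|Y|$;
\item a set $E$ of outcome--state pairs and an extra symbol $*$;
\item sets $C_i(e)$ with $x\in C_i(e)\subseteq L_i(x,\theta)\cap Y$ for
$e=(x,\theta)\in E$, and $C_i(*)=Y$;
\item for each $(e_1,\dots,e_n)\in(E\cup\{*\})^n$, a \emph{default} outcome
in $\bigcap_iC_i(e_i)$.
\end{itemize}
Agent $i$ sends $m_i=(e_i,y_i)\in(E\cup\{*\})\times Y$. Put $y=\sum_iy_i$.
\begin{enumerate}
\item If all the $e_i$ equal the same pair $(x,\theta)$, the outcome is $x$.
\item If at least $n-1$ agents send $*$ and $y\in\bigcap_iC_i(e_i)$, the
outcome is $y$.
\item Otherwise the outcome is the default.
\end{enumerate}
The outcome always lies in $C_i(e_i)$. Conversely, $i$'s opponents can
obtain any member of $C_i(e_i)$ by sending $*$ and adjusting the sum. So
$O_i(m_i)=C_i(e_i)$, and $m$ is a Berge equilibrium at $\theta'$ if and
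only if
\begin{equation}\label{eq:eq}
  C_i(e_i)\subseteq L_i(g(m),\theta')\qquad\text{for all }i.
\end{equation}
In particular, for each $(x,\theta)\in E$, Rule~1 makes $x$ an equilibrium
outcome at $\theta$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:sq}]
Let $E$ consist of all pairs $(x,\theta)$ with $x\in F(\theta)$, and let
$Y=\bigcup_\theta F(\theta)$, which equals $\Ess_i(X)$ for every $i$. Put
$C_i(x,\theta)=\Ess_i(L_i(x,\theta))$. This set contains $x$. It also
contains the status quo $a$, because $a\in L_i(x,\theta)$ and $a$ is
selected at a state where $i$ ranks it last. We may therefore take $a$ as
the default throughout.

It remains to show that an equilibrium $m$ at $\theta'$ has
$g(m)\in F(\theta')$. Under Rule~1 this follows from \eqref{eq:eq} and
essential monotonicity. Under Rule~3 the outcome is $a\in F(\theta')$.
Under Rule~2, choose $i$ such that all other agents send $*$. We have
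$y\in C_i(e_i)=\Ess_i(L)$ for some $L\subseteq X$. So there is $\theta''$
with $y\in F(\theta'')$ and $L_i(y,\theta'')\subseteq L$. Then
$\Ess_j(L_j(y,\theta''))\subseteq C_j(e_j)$ holds for $j=i$, and it holds
for $j\ne i$ because $C_j(e_j)=Y$. By \eqref{eq:eq} and essential
monotonicity, $y\in F(\theta')$.
\end{proof}

\begin{proof}[Proof of sufficiency in Proposition~\ref{prop:domain}]
Let $Y=X$, and let $E$ consist of all pairs $(x,\theta)$ with
$\theta\in\cD^N$, $x\in\PO(\theta)$ and $a\in\bigcap_iL_i(x,\theta)$. Every
state occurs in $E$: take agent~$1$'s best outcome among those that
everybody weakly prefers to $a$. Put $C_i(x,\theta)=L_i(x,\theta)$. Given
$(e_1,\dots,e_n)$, form the state $\hat\theta$ in which each $i$ has the
ranking that the state in $e_i$ assigns to her, or a fixed member of $\cD$
if $e_i=*$. Then $L_i(a,\hat\theta)\subseteq C_i(e_i)$, so $w(\hat\theta)$
can serve as the default.

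Equilibria exist at every state. Let $m$ be one at $\theta'$. Under Rule~1,
$x\in\PO(\theta)$ and \eqref{eq:eq} give $x\in\PO(\theta')$. Under Rule~2,
an agent who sends $*$ obtains her top outcome. Under Rule~3,
\eqref{eq:eq} and \eqref{eq:domain} give $w(\hat\theta)\in\PO(\theta')$.
The equilibrium outcomes thus form an efficient SCR.
\end{proof}

\subsection{Theorem~\ref{thm:lottery}}
\label{app:lottery}

Let $F$ be monotonic and satisfy (L1) and (L2).

\medskip
\noindent\textbf{The mechanism.}
Agent $i$ sends $m_i=(u_i,\ell_i,y_i)$, where $u_i$ is an injective utility
function, $\ell_i\ge u_i\cdot p^*$ is a number, and $y_i\in\mathbb{R}^X$.
Let $u$ be the reported profile and
$H_i=\{q\in\Delta:u_i\cdot q\le\ell_i\}$. Call $q\in\bigcap_iH_i$
\emph{admissible} if
\begin{enumerate}[(a)]
\item $q\in F(u)$; or
\item $q$ is nondegenerate and $u_j\cdot q<\ell_j$ for some $j$.
\end{enumerate}
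An admissible lottery always exists. If some $q$ is inferior to $p^*$ at
$u$, then $(q+p^*)/2$ is admissible by (b). Otherwise (L2) supplies one
that is admissible by (a). Let $g(m)=\sum_iy_i$ if this sum is an
admissible lottery, and let $g(m)$ be any admissible lottery otherwise.

Clearly $O_i(m_i)\subseteq H_i$. We claim that $O_i(m_i)$ is dense in
$H_i$. This is immediate if $H_i$ is a singleton. If not, the nondegenerate
lotteries are dense in the convex set $H_i$. The opponents of $i$ can
obtain each of them by announcing $\ell_j>\max u_j$ and adjusting the sum.

\medskip
\noindent\textbf{Existence.}
Let $p\in F(u)$. By (L1), $m_i=(u_i,u_i\cdot p,p/n)$ is a valid message.
The outcome is $p$, and $O_i(m_i)\subseteq H_i=L(p,u_i)$. So $m$ is an
equilibrium at $u$.

\medskip
\noindent\textbf{Uniqueness.}
Let $m$ be an equilibrium at the true state $u'$, with reported profile $u$
and outcome $q$. By density, $H_i\subseteq L(q,u'_i)$ for all $i$. Suppose
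that (b) holds for agent $j$. Since $u'_j$ is injective, moving a small
probability between two outcomes in the support of $q$ raises her true
utility without leaving $H_j$. This is a contradiction, so $q\in F(u)$.
Finally, $L(q,u_i)\subseteq H_i\subseteq L(q,u'_i)$ for all $i$, and
monotonicity gives $q\in F(u')$. \qed

\subsection{Theorem~\ref{thm:support}}
\label{app:support}

\noindent\textbf{The mechanism.}
Identify $X$ with the integers modulo $|X|$, and let $E$ be a set of
outcome--state pairs, to be chosen below. Agent $k$ sends
$(e_k,y_k)\in(E\cup\{*\})\times X$. At a profile $m$, say that $S\in\cC$ is
\emph{anchored at} $e\in E$ if $S\ne N$ and $e_k=e$ for all $k\notin S$. A
coalition has at most one anchor, and it does not depend on the messages of
its own members. Let
\[
  A(m)=\bigcap\bigl\{L_i(x,\theta): i\in N\text{ and some }S\in\cS_i
  \text{ is anchored at }(x,\theta)\bigr\},
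\]
with $A(m)=X$ if no coalition is anchored. In each application we check
that $A(m)$ is never empty. The outcome is $\sum_ky_k$ if this sum lies in
$A(m)$, and an arbitrary member of $A(m)$ otherwise. The mechanism has two
properties.

\begin{enumerate}
\item[(P1)] For each $(x,\theta)\in E$ there is a profile $m$ with $g(m)=x$
and $O_S(m)\subseteq L_i(x,\theta)$ for all $i$ and all
$S\in\cS_i\setminus\{N\}$.

Indeed, let everybody announce $(x,\theta)$, with $\sum_ky_k=x$. Then
$x\in A(m)$, and $S$ remains anchored at $(x,\theta)$ whatever its members
do.

\item[(P2)] Let $S\in\Smax$. If $S$ is not anchored at the profile $m$,
then $O_S(m)=X$. If it is anchored at $(x,\theta)$, then
$O_S(m)\supseteq\bigcap_{i\in B(S)}L_i(x,\theta)$.

Indeed, let all members of $S$ switch to $*$. Any coalition that is now
anchored contains $S$, and so equals $S$ by maximality. The new set
$A(\cdot)$ is therefore the set claimed to be attainable, and $S$ controls
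the sum.
\end{enumerate}

\begin{proof}[Proof of sufficiency in \textup{(i)}]
By (S1), $N\notin\cC$. Fix $a\in X$ and a cluster $\cK$ as in (S2). Let $E$
consist of the pairs $(x,\theta)$ such that
\begin{enumerate}
\item[(E1)] $x\,R_i(\theta)\,a$ for all $i\in V$; and
\item[(E2)] for each $y\in X$ there is $S\in\cK$ with $x\,R_i(\theta)\,y$
for all $i\in B(S)$.
\end{enumerate}

\emph{The mechanism is well defined.} If all anchored coalitions have the
same anchor $(x,\theta)$, then $x\in A(m)$. Otherwise, for each anchored
$S$ there is a coalition $S'$ with a different anchor. Their complements
are disjoint, so $S\cup S'=N$ and $B(S)\subseteq V$. By (E1), $a\in A(m)$.

\emph{Equilibria exist.} By (P1), it suffices to find, for each $\theta$,
an $x$ with $(x,\theta)\in E$. Suppose first that $V=\emptyset$. Then any
two members of $\Smax$ are linked, so $\cK=\Smax$. Partition the agents
according to their top outcomes. By (S3), some class contains a set $B(S)$
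with $S\in\Smax$, and the top outcome of that class satisfies (E2).

Suppose next that $V\ne\emptyset$, and fix $j\in V$. Let $Z$ be the set of
outcomes that all members of $V$ weakly prefer to $a$, and let $x$ be $j$'s
best outcome in $Z$. Then (E1) holds. If $y\in Z$, agent $j$ weakly prefers
$x$ to $y$. If $y\notin Z$, some $i\in V$ prefers $a$, and hence $x$, to
$y$. Since $V\subseteq I(\cK)$, (E2) follows.

\emph{Equilibria are efficient.} We verify \eqref{eq:cover} at an arbitrary
$m$. If some member of $\cK$ is not anchored, it follows from (P2).
Otherwise all members of $\cK$ are anchored. Two linked coalitions omit a
common agent, and so have the same anchor. Since $\cK$ is connected, all
its members have one anchor $(x,\theta)$. Now (P2) and (E2) give
\eqref{eq:cover}.

\emph{There is no dictator.} Fix $d\in N$. We claim that some $S\in\cK$ has
$d\notin B(S)$. If $V$ contains an agent other than $d$, this follows from
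(S2). If $V\subseteq\{d\}$, use (S1) to choose $S\in\Smax$ with
$d\notin B(S)$. Its beneficiaries lie outside $V$, so $S$ is linked to
every other member of $\Smax$, and $S\in\cK$. Now let $\theta$ be a state
in which $d$ ranks $a$ last and all others rank it first. The coalition $S$
shows that $(a,\theta)\in E$. By (P1), $a$ is an equilibrium outcome at
$\theta$, so $d$ is not a dictator.
\end{proof}

\begin{proof}[Proof of sufficiency in \textup{(ii)}]
Let $E$ consist of the pairs $(x,\theta)$ in which $x$ is $d$'s top outcome
at $\theta$. For these pairs $L_d(x,\theta)=X$, so $d$ imposes no
restriction in $A(m)$. Any two anchored members of $\bigcup_{j\ne d}\cS_j$
omit a common agent, and so have the same anchor. Hence $A(m)\ne\emptyset$.
The coalition $N$ can support only $d$, so (P1) makes $d$'s top outcome an
equilibrium outcome at every state. Take $S\in\Smax$ with $B(S)=\{d\}$. By
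(P2), $O_S(m)=X$ for all $m$. So there are no other equilibrium outcomes.
\end{proof}

\begin{proof}[Proof of sufficiency in \textup{(iii)}]
Conditions (S1)--(S3) hold with $\cK=\Smax$ and $I(\cK)=N$. In the
construction for (i), (E1) is vacuous and (E2) says that
$x\in\PO(\theta)$. By (P1), every efficient outcome is an equilibrium
outcome, and we have already shown the converse.
\end{proof}

\end{document}
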